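\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\large\bf Stable Mass Hierarchy from Any Number of\\ Positive-Tension Domain Walls on a Circle}
\end{center}

\begin{abstract}
We construct five-dimensional models in which any number of domain walls, odd or even, all of positive tension, stand on a circle without orbifold projection and carry arbitrarily prescribed mass scales. The bulk contains Einstein gravity and one free massive scalar, whose backreaction is included exactly. The hierarchies are exponential in the inverse of a moderately small parameter, and the complete linear spectrum has no ghost, tachyon or massless radion. The four-dimensional cosmological constant is negative and can be arbitrarily small. We also show that this sign is forced. In any local covariant theory of a metric and scalars with a regular graviton equation, a warped circle with Minkowski or de Sitter slices has a physical mode of zero or negative norm.
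\end{abstract}

\newpage

The electro-weak scale lies some sixteen orders of magnitude below the Planck scale, and extensions of the Standard Model often add further scales in between. Randall and Sundrum \cite{RS} obtained one such ratio from the redshift between two 3-branes at the fixed points of $S^1/Z_2$, and Goldberger and Wise \cite{GW} fixed the distance between the branes with a bulk scalar.

Oda \cite{Oda} replaced the orbifold by a circle carrying many flat walls, each with its own mass scale. His solutions have an even number of walls, half of them of negative tension. Their stability was not examined, and the removal of the negative tensions was left as a problem. Hatanaka et al.\ \cite{HSTT} allowed any number of walls by changing the cosmological constant from slab to slab. Negative tension nevertheless remains necessary for flat walls \cite{GKL}, and a freely moving wall of negative tension is known to produce a ghost in several related models \cite{PRZ}.

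Later work has gone in three directions. One gives up compactness \cite{LR}. Another returns to the orbifold, where negative tension can be placed at a fixed point. There Lee, Nakai and Suzuki \cite{LNS} stabilized several hierarchies, and Olechowski \cite{Ole} found the exact stability conditions for flat branes. On the orbifold, Kogan, Mouslopoulos and Papazoglou \cite{KMP} also used $AdS_4$ slices to obtain two branes of positive tension, with stabilization assumed. The third direction keeps the circle and modifies gravity to escape the sum rules of \cite{GKL}; see \cite{mod}, and \cite{Wudka} for an instability in one such theory. As far as we know, no many-wall hierarchy on a circle has been shown to be stable.

In this paper we construct one, with positive tensions only and with any number of walls (Theorem 1). It combines the bouncing warp factor of \cite{KMP,KR}, the intermediate walls of \cite{LR}, and a Goldberger--Wise field that is antiperiodic in the sense of \cite{Isham}. We then show that its negative curvature cannot be removed, even by modifying gravity (Theorem 2).

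We drop an overall factor $1/8\pi G_5$ and take the action
\begin{equation}
S=\int d^5x\sqrt{-g}\Big(\frac12R-\frac12(\partial\phi)^2-V(\phi)\Big)
-\sum_{i=1}^N\int_{z=z_i}d^4x\sqrt{-g_i}\,\lambda_i(\phi),
\label{action}
\end{equation}
with Gibbons--Hawking terms understood and $z$ periodic. The background is
\begin{equation}
ds^2=a(z)^2\hat g_{\mu\nu}dx^\mu dx^\nu+dz^2,\qquad \hat R_{\mu\nu}=3K\hat g_{\mu\nu},
\label{metric}
\end{equation}
with $\hat g$ maximally symmetric. Put $A=\ln a$ and $p=\phi_z$, and let $[\ ]$ denote the jump across a wall. Wall $i$ has field value $v_i=\phi(z_i)$ and tension $T_i=\lambda_i(v_i)$. The field equations are
\begin{gather}
A_z^2=\frac{p^2}{12}-\frac V6+\frac K{a^2},\qquad
A_{zz}=-\frac{p^2}3-\frac K{a^2},\qquad p_z+4A_zp=V_\phi,\label{bg}\\
[A_z]_i=-T_i/3,\qquad [p]_i=\lambda_{i,\phi}(v_i).\label{jc}
\end{gather}
Masses on wall $i$ are redshifted by $a(z_i)$, and $M_{Pl}^2=\oint a^2dz$. In units of the $AdS_5$ radius, our model is
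\begin{equation}
V=-6+\frac12m^2\phi^2,\qquad m^2=\epsilon(4+\epsilon),\qquad 0<\epsilon\le1,
\label{V}
\end{equation}
with $\phi\to-\phi$ around the circle. Below, $C$ denotes an absolute positive constant, $C_N$ one depending only on $N$, and $C_*$ one depending only on $N$, $\epsilon$ and $v$.

\medskip
\noindent{\bf Theorem 1.} {\it There is an absolute $v_*>0$ with the following property. Choose $N\ge1$, $0<v\le v_*$ and scales $1=a_1>a_2>\dots>a_N>0$. For every sufficiently small $a_0>0$ there are quadratic wall potentials for which the model {\rm(\ref{V})} has a solution on $S^1$ with $a(z_i)=a_i$, $v_1=v$, $K=-a_0^2(1+O(v^2))$ and $M_{Pl}^2=1+O(v^2)$, such that:

{\rm(a)} All tensions are positive: $T_1=6+O(v^2)$, and $C_N^{-1}\le T_i/(\epsilon v_i)^2\le C_N$ for $i\ge2$.

{\rm(b)} The hierarchies are exponential:
\begin{equation}
C_N^{-1}(v_i/v)^{1/\epsilon}\le a_i\le C_N(v_i/v)^{1/\epsilon}.
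\label{hier}
\end{equation}

{\rm(c)} The linear spectrum consists of one massless graviton, gravitons with $m_j^2>0$, one vector of squared mass $6|K|$, and scalars with $M_j^2>4|K|$. All have positive norm.

{\rm(d)} The couplings $f_j(z_i)$ and $\psi_j(z_i)$ of the normalized gravitons and scalars to the stress tensor of wall $i$ obey
\begin{equation}
\sum_{j\ge1}\frac{f_j(z_i)^2}{m_j^2}\le C\Big(a_i^{-4}+\ln\frac1{a_0}\Big),\qquad
\sum_j\frac{\psi_j(z_i)^2}{M_j^2}\le C_*\,a_i^{-4-2\epsilon}.
\label{sums}
\end{equation}
The vector does not couple to this stress tensor.}
\medskip

We first construct the solution. Define a coordinate $y\in[-Y,Y]$ by
\begin{equation}
a=a_0\cosh y,\qquad dz=dy/\nu(y),\qquad a_0\cosh Y=1 .
\end{equation}
The two ends are identified and carry wall 1. For $i\ge2$, wall $i$ sits at the point $y_i>1$ where $a=a_i$. Choose any $\theta_2,\dots,\theta_N\in[\frac14,\frac34]$. Given a function $\nu$ that is continuous on each closed slab, with $|\nu-1|\le\frac1{10}$, consider the linear problem
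\begin{equation}
\nu\phi_y=p,\quad \nu(a^4p)_y=m^2a^4\phi,\quad p(y_i^+)=\theta_i\,p(y_i^-),\quad\phi(\pm Y)=\pm v,
\label{lin}
\end{equation}
with $\phi$ continuous.

Suppose a solution of the first three equations has $\phi=0$ and $p>0$ at a point $y_0$. Within each slab $a^4p$ then grows as we move away from $y_0$, and the jumps preserve its sign. Hence $p>0$ everywhere and there is no second zero. The homogeneous problem therefore has only the trivial solution, so (\ref{lin}) has exactly one solution. It is increasing, has one zero $y_0$, and obeys $|\phi|\le v$.

By the mean value theorem $\phi_y\le v$ somewhere in $[-1,1]$, so (\ref{lin}) gives $p\le Cv$ on that interval. For $|y|\ge1$ we have $dp/d|y|\le6v-3p$, and the jumps lower $p$. Thus $0<p\le Cv$ everywhere.

Now set $P=(p^2-m^2\phi^2)/12$, which obeys $P_y=-\frac23p^2\tanh y$ on each slab, and define
\begin{equation}
\tilde\nu^2=1+P(0)+\big(P(y)-P(0)\big)\coth^2y .
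\label{map}
\end{equation}
Using $|P|\le Cv^2$ for $|y|\ge1$ and the formula for $P_y$ for $|y|\le1$, we get $|\tilde\nu^2-1|\le Cv^2$. So for $v\le v_*$ the continuous map $\nu\mapsto\tilde\nu$ sends our closed convex set of functions into itself. Its image is uniformly Lipschitz on each slab. Near $y=0$ this follows from
\[
\frac{P(y)-P(0)}{y^2}=-\frac23\int_0^1p(ty)^2\,\frac{\tanh ty}{y}\,dt .
\]
The image is thus precompact, and Schauder's theorem gives a fixed point $\nu=1+O(v^2)$.

Put $K=-a_0^2(1+P(0))$. Since $A_z=\nu\tanh y$, Eq.~(\ref{map}) is the first equation of (\ref{bg}). Its derivative gives the second for $y\ne0$, and by continuity at $y=0$. The third is (\ref{lin}). The solution is therefore smooth in each slab, including the neck $y=0$. The junction conditions hold with
\begin{gather}
\lambda_i=T_i+[p]_i(\phi-v_i)+\tfrac12\gamma_i(\phi-v_i)^2,\\
T_1=3\big(A_z(Y)-A_z(-Y)\big),\qquad
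T_i=\frac{(1-\theta_i^2)\,p(y_i^-)^2}{4\big(A_z(y_i^-)+A_z(y_i^+)\big)}\quad(i\ge2),
\label{T}
\end{gather}
where the $\gamma_i$ are still free. In jumps at wall 1, the signs of $\phi$ and $p$ are reversed on the side $y=-Y$. All tensions are positive, and $\oint a^2dz=1+O(v^2)$ for small $a_0$.

Next we derive the hierarchy. We integrate
\[
(p\phi)_y=(p^2+m^2\phi^2)/\nu-4p\phi\tanh y
\]
over the slabs. Since $\phi$ is monotonic, $\int p|\phi|dy\le Cv^2$, and we obtain $\int|P|dy\le C_N$. The quantity $E=1-|A_z|$ obeys $|E|\le|1-A_z^2|\le|P|+2\cosh^{-2}y$, so
\begin{equation}
\int\big(|E|+|\nu-1|\big)dy\le C_N .
\label{L1}
\end{equation}
Let $r=p/|\phi|$, $\Delta=r-\epsilon$ and $s=|y|$. For $s>|y_0|$, on either side of the neck,
\begin{equation}
\nu r_s=m^2-4|A_z|r-r^2=-(4|A_z|+r+\epsilon)\Delta+4\epsilon E .
\label{ric}
\end{equation}
The first form gives $r\le4$ for $s\ge s_*\equiv|y_0|+1$. There the second gives $|\Delta|_s\le-3|\Delta|+5\epsilon|E|$, while each wall raises $|\Delta|$ by at most $\epsilon$. Hence $\int_s^Y|\Delta|\le C_N(|\Delta(s)|+\epsilon)$. Since $(\ln|\phi|)_s=r/\nu$, it follows that
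\begin{equation}
\Big|\ln\frac v{|\phi(y)|}-\epsilon(Y-|y|)\Big|\le C_N\big(|\Delta(y)|+\epsilon\big),\qquad |y|\ge s_* .
\label{log}
\end{equation}

The zero $y_0$ stays near the neck. To see this, suppose $|y_0|\ge1$. The growth of $a^4p$ gives $p(y_0)\le p(0)\cosh^{-4}y_0$. The mean value argument, applied to the unit interval from $0$ towards $y_0$, gives $p(0)\le C|\phi(0)|$. Thus
\[
|\phi|\le C|\phi(0)|\cosh^{-4}y_0
\]
within unit distance outward of $y_0$. For large $Y$ this excludes $s_*>Y$, because $|\phi(\pm Y)|=v$. On the opposite side of the neck, $|\phi|\ge|\phi(0)|$. But by (\ref{log}) the two values $|\phi(\pm s_*)|$ agree up to a factor $C_N$. Therefore $|y_0|\le C_N$.

For small $a_0$ all walls then lie far beyond $s_*$, and the inequality for $|\Delta|_s$ gives $|\Delta|\le C_N\epsilon$ at the walls. Since $Y-y_i=\ln(1/a_i)+O(1)$, Eq.~(\ref{log}) proves (b).

In either direction from $y_0$, $r$ starts at $+\infty$, and its derivative is at least $(m^2-4|A_z|r-r^2)/\nu$. This is positive for $r\le\epsilon/2$. Allowing for the jumps, we get $r\ge4^{-N}\epsilon/2$ everywhere. So $r/\epsilon$ is bounded above and below at the walls, and (\ref{T}) proves (a). We shall also need
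\begin{equation}
C_*^{-1}a^\epsilon\le p\le C_*a^\epsilon .
\label{p}
\end{equation}
For $|y|\ge s_*$ this follows from (\ref{log}) and the bounds on $r$. On the bounded interval $|y|\le s_*$, Eq.~(\ref{lin}) shows that $p$ is comparable to $p(y_0)$, and hence to $p(s_*)$. Finally, $|p_z/p|\le m^2/r+4|A_z|\le C_N$. We take the $\gamma_i$ above a threshold depending only on $N$, so that
\begin{equation}
b_i\equiv\gamma_i-[p_z/p]_i\ge1 .
\label{b}
\end{equation}

We now turn to stability. On a circle every wall can bend and $g_{\mu5}$ is dynamical, so the orbifold analyses do not suffice. We decompose the whole quadratic action, in the spirit of \cite{HLZ}, without inverting any four-dimensional operator. The decomposition holds for any background of (\ref{action}).

Let $dw=dz/a$, let a prime denote $\partial_w$, and put $\cH=a'/a$. In coordinates that follow the walls, a general perturbation is $\delta\phi=\chi$ together with
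\begin{equation}
ds^2=a^2\big\{(\hat g+h)_{\mu\nu}(dx^\mu+B^\mu dw)(dx^\nu+B^\nu dw)+(1+n)^2dw^2\big\}.
\end{equation}
Here $h$ and $\chi$ are continuous, while $B$ and $n$ may jump. Pick a continuous $\zeta(x,w)$ with $[\zeta'+3\cH\zeta]=[n]$, and define $H,U,F,X$ by
\begin{equation}
\begin{aligned}
h_{\mu\nu}&=H_{\mu\nu}+2\psi\,\hat g_{\mu\nu},\quad \psi=F+\cH\zeta,&\qquad B_\mu&=U_\mu+\nabla_\mu\zeta,\\
n&=-2F+\zeta'+\cH\zeta,&\chi&=X+\phi'\zeta .
\end{aligned}
\label{split}
\end{equation}
Then $H$ and $\psi$ are continuous. With $\Psi=a^2F$ and the bending modes $\xi_i=\zeta(w_i)$, we have $[\Psi]_i=a_i^3T_i\xi_i/3$. We write $u=(F,X,\xi_i)$.

Consider first $H$ and $U$ alone. Put $q=\hat g+H$ and $\kappa=q'-{\cal L}_Uq$. The extrinsic curvature of the slices is $(\cH+\frac12q^{-1}\kappa)/a$. We insert this in the ADM form of (\ref{action}), integrate the term linear in $\kappa$ by parts, and use (\ref{bg}) and (\ref{jc}). The result is exactly
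\[
\int d^4x\,dw\,a^3\sqrt{-q}\,\Big\{\frac12(R[q]-6K)+\frac18\big((\kappa^\mu{}_\mu)^2-\kappa_{\mu\nu}\kappa^{\mu\nu}\big)\Big\}.
\]
Let $f_j$ be the periodic solutions of $-(a^3f_j')'=m_j^2a^3f_j$, orthonormal with weight $a^3$. Then $m_0=0$ and $m_j^2>0$ for $j\ge1$. The functions $\eta_0=a^{-3}$ and $\eta_j=f_j'$ $(j\ge1)$ form a second complete orthogonal set with the same weight. Expand $H=\sum H_jf_j$ and $U=W\eta_0+\sum_{j\ge1}U_j\eta_j$. The quadratic action becomes
\begin{equation}
S_T=\sum_{j\ge0}S_{FP}(m_j)+\frac J2\int d^4x\sqrt{-\hat g}\,\Big(-\frac14W_{\mu\nu}W^{\mu\nu}+3KW_\mu W^\mu\Big),
\label{ST}
\end{equation}
where $J=\oint a^{-3}dw$ and $W_{\mu\nu}=2\nabla_{[\mu}W_{\nu]}$. Here $S_{FP}$ is the Fierz--Pauli action with the standard sign, and $U_j$ is its St\"uckelberg field. The leftover vector $W$ has squared mass $-6K$.

Consider next the remaining terms of (\ref{split}). In the bulk, $\zeta$ is a diffeomorphism and drops out of the linearized equations. Define
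\[
Z=3(F'+2\cH F)+\phi'X,\qquad D=\phi'X'+2\phi'^2F-(\phi''-\cH\phi')X .
\]
Let $\cE$ be the variation of the Einstein tensor minus the stress tensor. The Codazzi equation, the Bianchi identity and the Gauss equation give, respectively,
\begin{equation}
\cE_{\mu w}=-\nabla_\mu Z,\quad \cE^\mu{}_\nu=a^{-5}(a^3Z)'\delta^\mu_\nu,\quad
a^2\cE^w{}_w=3(\Box+4K)F+4\cH Z-D .
\label{E}
\end{equation}
The trace-free part of $\cE^\mu{}_\nu$ vanishes because of the term $-2F$ in $n$. From the identity
\begin{equation}
3(\psi'-\cH n)+\phi'\chi=Z-3K\zeta
\label{id}
\end{equation}
the linearized Israel condition is just the delta-function part of $(a^3Z)'$. The linearized scalar equation is $a^{-2}\Box X$ plus terms without $x$-derivatives, and its junction condition is $[\chi'-n\phi']=a\lambda_{i,\phi\phi}\chi$.

The quadratic action is one half of the perturbation contracted with its linearized Euler--Lagrange expressions. By (\ref{E}), the cross term between the two parts of (\ref{split}) is $\frac12\int a^3Z\kappa^\mu{}_\mu$. The terms of the second part that contain $\Box$ are
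\[
\frac12\int a^3(-Z\Box\zeta-3n\Box F+\chi\Box X)
=\frac12\int\Big\{a^3(6F\Box F+X\Box X)-3(a\zeta\Box\Psi)'\Big\},
\]
integrated over the slabs. The last term leaves contributions at the walls, and we find
\begin{gather}
S_2=S_T+\frac12\int d^4x\sqrt{-\hat g}\,\Big\{\oint a^3Z\kappa^\mu{}_\mu\,dw+\cK(u,\Box u)-{\cal M}(u,u)\Big\},\label{S2}\\
\cK(u,u)=\oint a^3(6F^2+X^2)dw+\sum_ia_i^4T_i\xi_i^2,\label{K}
\end{gather}
where ${\cal M}$ contains no $x$-derivatives.

We are still free to replace $\zeta$ by $\zeta+\eta$, with $\eta$ and $(a^3\eta)'$ continuous. This changes $Z$ by $\frac32\{(a^{-3}(a^3\eta)')'+2K\eta\}$, so that
\begin{equation}
\eta=\eta_j:\qquad \delta Z=\tfrac32(2K-m_j^2)\,\eta_j .
\label{dZ}
\end{equation}
For $K<0$ there is therefore a unique $\zeta$ with $Z=0$. The scalars then decouple from $S_T$, and their kinetic form (\ref{K}) is positive because all $T_i>0$.

It remains to find their masses. Since $Z=0$ and $p\neq0$, the function $\Psi$ determines $u$, and
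\begin{equation}
\cK(\Psi,\Psi)=9\oint\Big(\frac{\Psi_z^2}{p^2}+\frac23\Psi^2\Big)\frac{dz}{a^2}+9\sum_i\frac{[\Psi]_i^2}{a_i^2T_i}.
\label{KPsi}
\end{equation}
For a mode with $\Box=M^2$, put $\mu=M^2+4K$. The last equation in (\ref{E}) gives $D=3\mu F$, that is,
\[
-\Big(\frac{\Psi_z}{a^2p^2}\Big)_z+\frac{2\Psi}{3a^2}=\frac{\mu\Psi}{a^4p^2}.
\]
The bulk scalar equation then follows from the Bianchi identity. Because $\chi'-n\phi'=D/\phi'+a(p_z/p)\chi$, the scalar junction condition reads $\chi(z_i)=3\mu[\Psi/p]_i/(a_i^4b_i)$. Equating this to $X+\phi'\xi_i$ gives, on each side of the wall,
\[
\frac{\Psi_z}{a_i^2p^2}=\frac{[\Psi]_i}{a_i^2T_i}-\frac{\mu\,[\Psi/p]_i}{a_i^4b_i\,p}.
\]
These are exactly the equations and natural boundary conditions of the problem $\cK(\Psi,\cdot)=\mu\,\cD(\Psi,\cdot)$, where
\begin{equation}
\cD(\Psi,\Psi)=9\oint\frac{\Psi^2}{a^4p^2}dz+9\sum_i\frac{[\Psi/p]_i^2}{a_i^4b_i}.
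\label{D}
\end{equation}
For flat branes on the orbifold this is Olechowski's variational problem \cite{Ole}, and the shift by $4K$ is known for two branes \cite{FK}. The form $\cK$ is equivalent to the squared Sobolev $H^1$ norm on the slabs. The form $\cD$ is compact relative to it, and positive definite by (\ref{b}). So there is a complete $\cK$-orthonormal set of modes $\Psi_j$, with all $\mu_j>0$. Thus $M_j^2=\mu_j+4|K|>4|K|$, which proves (c).

A redshift would not be a useful hierarchy if the very light modes in the neck produced strong long-range forces on the walls. Part (d) excludes this. Wall matter couples to $h_{\mu\nu}(z_i)$, which contains the modes with coefficients $f_j(z_i)$ and $\psi_j(z_i)$, and does not contain $W$. Let $I$ be the arc $-Y<y<y_i$, with $y_1=Y$.

The first sum in (\ref{sums}) is the supremum of $(f(z_i)-\bar f)^2/\oint a^4f_z^2dz$, where $\bar f$ is the mean with weight $a^2dz$. Cut the circle at the neck. Then $f(z_i)-\bar f=\int\Omega f_zdz$, where $|\Omega(z)|$ is the fraction of the weight lying beyond $z$ as seen from $z_i$. We have $|\Omega|\le Ca^2$ on $I$ and $|\Omega|\le1$ elsewhere. By the Cauchy--Schwarz inequality the sum is at most $\int\Omega^2a^{-4}dz\le C(Y+a_i^{-4})$, as claimed.

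For the second sum, let $G>0$ be the periodic solution of
\[
-Q_z+2|K|a^2G=\delta(z-z_i),\qquad Q=a^4G_z,
\]
and put $\rho=\frac13(|K|a^2G-A_zQ)$. On the slabs, (\ref{bg}) gives $\rho_z=p^2Q/9$ and $\rho=\frac16a^2(Q/a^2)_z$. The bulk integrand of $\cK(\rho,\Psi)$ is therefore $(Q\Psi/a^2)_z$. Using $\Psi/a^2=\psi-aA_z\xi$ on both sides of each wall, we get
\begin{equation}
\cK(\rho,\Psi)=\sum_l\frac1{a_l^2}\Big(\frac{[A_zQ]_l[\Psi]_l}{[A_z]_l}-[Q\Psi]_l\Big)
=-\sum_l[Q]_l\,\psi(z_l)=\psi(z_i).
\end{equation}
Split $\rho=\rho_0+\rho_1$, where the constant $\rho_0$ is the value at the neck. Expanding both terms in the $\Psi_j$ gives
\begin{equation}
\sum_j\frac{\psi_j(z_i)^2}{\mu_j+4|K|}\le\frac{\cK(\rho_0,\rho_0)}{2|K|}+2\cD(\rho_1,\rho_1).
\label{two}
\end{equation}

To estimate the right side, take $a_0\le a_N^2$. Going once around the circle from $z_i$, $Q$ increases by 1 and changes sign. Hence $|Q|\le1$, and $G$ is largest at $z_i$. Since $2|K|\oint a^2G\,dz=1$, we have $|K|G\le C$ at some point where $a\ge\frac12$. Integrating $G_z=Q/a^4$ from there to $z_i$, along the path that avoids the neck, gives
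\[
|K|G\le C(1+a_0^2a_i^{-4})\le C
\]
everywhere. Thus $|Q-Q(0)|\le Ca^2$ on $I$, and $\oint Qa^{-4}dz=0$ then gives $|Q(0)|\le Ca_0^2$. So $|Q|\le Ca^2$ on $I$.

It follows that $|\rho_0|\le Ca_0^2$ and $\cK(\rho_0,\rho_0)\le C|K|$. On $I$ we have $\rho_z=p^2Q/9$ and $[\rho]_l=T_lQ/9$, so (\ref{T}) and (\ref{p}) give $|\rho_1|\le C_*a^{2+2\epsilon}$. Elsewhere $|\rho_1|\le C$. Inserting these bounds in (\ref{D}) gives $\cD(\rho_1,\rho_1)\le C_*a_i^{-4-2\epsilon}$. With (\ref{two}) this completes the proof of Theorem 1.

For example, $\epsilon=1/20$ and $v/v_2\approx6.3$ give $(v_2/v)^{1/\epsilon}\approx10^{-16}$. By (\ref{sums}), the modes lighter than a mass $M$ have total squared coupling at most $M^2$ times the stated bounds. Those with masses of order $|K|^{1/2}$ therefore decouple as $a_0\to0$, while $M_{Pl}$ stays finite.

It is natural to ask whether a different bulk theory could allow $K\ge0$. The vector $W$ shows that it cannot. Consider any Lagrangian built covariantly from the metric, the curvature, any number of scalars and finitely many covariant derivatives. Take a smooth solution of the form (\ref{metric}) on a circle, so that the walls are thick. Let $t_{\mu\nu}(x)$ be a transverse traceless massless graviton of $\hat g$. By symmetry, the linearized equations for $h_{\mu\nu}=f(w)t_{\mu\nu}$ reduce to one ordinary differential equation $Lf=0$, independent of $t$. We call the graviton equation regular if the leading coefficient of $L$ vanishes nowhere. In Einstein gravity, $Lf=-(a^3f')'$.

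\medskip
\noindent{\bf Theorem 2.} {\it Let $K\ge0$ and let $a$ be non-constant on the circle.

{\rm(a)} In any such theory with a regular graviton equation, there is a linearized solution that is not a diffeomorphism and has zero or negative symplectic norm.

{\rm(b)} In the theory {\rm(\ref{action})}, with arbitrary potentials and thin walls of non-zero tension, there is a mode of negative kinetic energy.}
\medskip

To prove (a), let $W$ obey
\begin{equation}
\nabla^\mu W_{\mu\nu}+6KW_\nu=0,\qquad\nabla^\mu W_\mu=0 .
\label{proca}
\end{equation}
Then $t_{\mu\nu}=\nabla_{(\mu}W_{\nu)}$ is transverse, traceless and pure gauge in four dimensions, so $L1=0$. The operator $L$ comes from an action, so it is real and formally self-adjoint. Hence $L=-\partial_w{\cal P}\partial_w$, with ${\cal P}$ self-adjoint and regular. By the Fredholm alternative, either ${\cal P}\beta=1$ or ${\cal P}\beta=0$ has a non-zero periodic solution $\beta$. Take
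\begin{equation}
B_\mu=\beta(w)W_\mu(x),
\label{mode}
\end{equation}
with all other perturbations zero. Locally in $w$ this is diffeomorphic to $h_{\mu\nu}=-2ft_{\mu\nu}$ with $f'=\beta$, and $Lf=0$. So (\ref{mode}) solves the linearized equations on the whole circle.

Suppose that (\ref{mode}) is generated by a vector field $(\varepsilon^\mu,\zeta)$. Then
\[
(a\zeta)'=0,\qquad\varepsilon_\mu'+\nabla_\mu\zeta=\beta W_\mu,\qquad
\nabla_{(\mu}\varepsilon_{\nu)}+\cH\zeta\hat g_{\mu\nu}=0 .
\]
Thus $\zeta=c(x)/a$, and the $w$-derivative of the last equation is
\[
\beta\,t_{\mu\nu}=a^{-1}\nabla_\mu\nabla_\nu c+(a^{-1})''c\,\hat g_{\mu\nu}.
\]
If $c\not\equiv0$, the trace shows that $a(a^{-1})''$ is constant. For positive periodic $a$ this forces $a$ to be constant. Hence $c=0$ and $t=0$. So (\ref{mode}) is physical unless $W$ is a Killing vector.

The symplectic form of these modes is that of the quadratic action restricted to (\ref{mode}), with $W$ off shell. After integration over the circle, this is a local invariant action for $W$. Its kinetic operator has the form $P_1(\delta d)+d\,P_2(\Box)\,\delta$, where $P_1,P_2$ are polynomials and $\delta$ is the codifferential. Since the fields (\ref{proca}) are solutions, $P_1(6K)=0$. The action is therefore a constant times the Proca action of squared mass $-6K$, plus terms quadratic in the left sides of (\ref{proca}). The latter contribute nothing to the symplectic form on (\ref{proca}).

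If the constant vanishes, all these modes have zero norm. Otherwise, for $K>0$ the squared mass is negative, and transverse and longitudinal waves of short wavelength have norms of opposite sign. For $K=0$, a wave $W_\mu=\partial_\mu\pi$ with $\Box\pi=0$ has zero norm, and we have just seen that it is not a diffeomorphism. This proves (a). Note that a null mode implies a negative-norm mode unless the symplectic form is degenerate, in which case a physical mode has no kinetic term.

To prove (b), we return to (\ref{S2}). For $K>0$, Eq.~(\ref{dZ}) lets us remove the $\eta_0$ component of $Z$. Then $W$ decouples, with the action in (\ref{ST}), and its longitudinal polarization is a ghost.

For $K=0$ we can remove every component except that one, leaving $Z=\sigma(x)a^{-3}$. By (\ref{id}), $J\sigma=\oint(\phi'\chi-3\cH n)dw$, which does not vanish identically. Let $e_j$ be the change of $u$ under $\zeta\to\zeta+\eta_j$. Integration by parts gives
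\[
\cK(u,e_j)=-\oint a^3\eta_jZ\,dw .
\]
Thus $\cK(u,e_0)=-J\sigma$, while $\cK(e_0,e_0)=0$ by (\ref{dZ}). So $\cK$ is indefinite on the remaining fields. It is also non-degenerate there: a remaining field orthogonal to all of them is orthogonal to the $e_j$ with $j\ge1$ as well, hence to every $u$, and vanishes by (\ref{K}). The terms of (\ref{S2}) with derivatives of $W$ and $u$ combine into
\[
-\frac J8W_{\mu\nu}W^{\mu\nu}-\frac12\cK(\partial_\mu u+e_0W_\mu,\;\partial^\mu u+e_0W^\mu).
\]
In Coulomb gauge, at spatial momentum $k$, eliminating $W_0$ leaves the scalar kinetic energy
\[
\frac12\cK(\dot u,\dot u)-\frac{\cK(\dot u,e_0)^2}{Jk^2},
\]
which is negative for some $\dot u$. This proves (b).

Part (b) applies to all the solutions of \cite{Oda}, even the one with two walls, and no stabilizing potential can cure them. It does not apply to the orbifold, where $W$ is projected out.

In conclusion, a circle can carry any number of positive-tension walls with any set of mass scales, stabilized by a single free scalar. Neither an even number of walls, nor negative tension, nor an orbifold is needed. What is needed is a negative four-dimensional curvature, however small, and Theorem 2 shows that local modifications of gravity such as those in \cite{mod} cannot avoid this when the graviton equation is regular. Our stability result is classical and linear, and the smallness of $|K|$ is the usual tuning of the cosmological constant, which we have not explained. A flat or de Sitter universe on a warped circle would need an ingredient outside Theorem 2. Casimir energy, which is non-local around the circle, is one candidate.

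\end{document}
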